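\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{stmaryrd}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\M}{\mathbf M}
\newcommand{\Fr}{\mathcal F_{\mathrm{rel}}}
\newcommand{\cur}[1]{\llbracket #1\rrbracket}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ric}{Ric}

\title{A Short Proof of the Local Minimality of Strictly Stable
Free Boundary Minimal Hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Jiao, Zhao and Zhu proved that a two-sided, strictly stable free-boundary
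minimal hypersurface has less mass than every other nearby relative cycle in
its homology class. We derive this from one linear boundary value problem and
one application of the divergence theorem. The proof uses no minimizing
currents, no varifold regularity theory and no mean-convex foliation.

The same integral identity, combined with compactness in $BV$, gives their
local min--max theorem in Morse index $k>0$. The isoperimetric inequality
extends both results to flat neighborhoods.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background and Main Result}

In finitely many variables, the Hessian at a non-degenerate critical point
determines how a function behaves nearby. A positive Hessian gives a strict
minimum, and $k$ negative eigenvalues give a saddle with $k$ descending
directions. For the area functional the Hessian sees only small graphs, whereas
a nearby cycle can have several sheets, handles and singularities.

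White \cite{White} showed that the finite-dimensional picture nevertheless
holds for submanifolds with empty or fixed boundary. Jiao, Zhao and Zhu
\cite{JZZ} recently established it for hypersurfaces whose boundary is free to
slide along the boundary of the ambient manifold. Both proofs select a mass
minimizer in a thin tube and use regularity theory to show that it is a graph.
The conclusion, however, is only an inequality between two masses, so one may
ask:

\begin{question}\label{q1}
In the free-boundary setting, can the mass of an arbitrary competitor be
bounded below directly from strict stability?
\end{question}

It can, and this gives a short proof of the main theorem of \cite{JZZ}. The
full statement is Theorem~\ref{main1precise}. Its hypotheses and conclusion are
those of \cite[Theorem 4.1]{JZZ}; in particular the dimension is arbitrary and
no orientability is assumed.

\begin{theorem}[Theorem \ref{main1precise}]\label{main1}
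Every compact, properly embedded, two-sided, strictly stable free-boundary
minimal hypersurface has a neighborhood in which all other relative cycles
homologous to it have strictly larger mass.
\end{theorem}

When the Morse index is positive, such an inequality can hold only under
constraints on the competitor. This raises a second question.

\begin{question}\label{q2}
Can regularity theory also be avoided for a non-degenerate hypersurface of
index $k>0$?
\end{question}

The answer is again yes. We obtain a new proof of \cite[Theorem 5.1]{JZZ}.

\begin{theorem}[Theorem \ref{main2precise}]\label{main2}
Suppose that a compact, orientable, two-sided, properly embedded free-boundary
minimal hypersurface $\Sigma$ has index $k>0$ and nullity zero. Then $\Sigma$
is the unique point of largest mass in a $k$-disk of nearby relative cycles,
and every nearby $k$-disk with the same boundary contains a cycle of mass at
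least $\M(\Sigma)$.
\end{theorem}

The flat-neighborhood forms of these theorems
\cite[Corollary 6.2, Theorem 6.3]{JZZ} are proved in
Proposition~\ref{flat} and Corollary~\ref{flatminmax}. We do not revisit the
application to the first width in \cite{JZZ}, whose local input is
Proposition~\ref{flat}.

\subsection{Related Works}

The proof of Theorem~\ref{main1} in \cite{JZZ} constructs minimizers in
shrinking tubes, proves their varifold convergence, and bounds their first
variation in the presence of the obstacle. It then applies the theorems of
Allard and Gr\"uter--Jost, assembles a global graph, and expands its area. None
of these steps is needed here. For refinements of White's theorem without free
boundary, see Morgan--Ros \cite{MR} and Inauen--Marchese \cite{IM}.

Our method is that of sub-calibrations, that is, unit extensions of the normal
whose divergence has a sign on each side of the hypersurface. De Philippis and
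Paolini \cite{DP} used them for the Simons cone, and the quantitative form of
the method is in De Philippis--Maggi \cite[Proposition 4.1]{DM}. Among recent
works on cones, Niu \cite{Niu} builds quantitative sub-calibrations from the
Hardt--Simon foliation, Cui \cite{Cui} relates sub-calibrations to positive
supersolutions of the Jacobi operator, and Firester--Tsiamis--Wang \cite{FTW}
use a capillary version. The link between stability and positive supersolutions
is classical; see Fischer-Colbrie--Schoen \cite{FCS}.

The closest route to ours is the familiar argument that applies the divergence
theorem to the unit normal of a mean-convex foliation. In the present setting
it can be run with Wang's foliation \cite[Lemma 2.5]{Wang}, whose leaves meet
the ambient boundary orthogonally and are obtained from the positive first
eigenfunction by the implicit function theorem. We remove this nonlinear step.
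The divergence theorem needs only a sign at the boundary, not orthogonality,
and a strict sign is decided by first derivatives along $\Sigma$. The vector
field can then be written down by a formula.

In positive index, the penalized mass and the degree argument are taken from
\cite{White,JZZ}. What changes is the proof that $\Sigma$ minimizes the
penalized mass. We normalize a sequence of competitors and pass to a limit, as
in indirect sufficiency proofs in the calculus of variations (see
Grabovsky--Mengesha \cite{GM}). We measure tilt against a fixed vector field,
as Fischer--Hensel--Laux--Simon \cite{FHLS} do for planar partitions. The
truncation in Section~\ref{sec:flat} is the classical differential inequality
of De Giorgi and Almgren; see \cite{Maggi}. No result of the works named in
this subsection is used in the proofs.

\subsection{Idea of Proofs}

Let $X$ be a unit vector field extending the normal $\nu$ of $\Sigma\subset N$.
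The mass of a competitor is at least the flux of $X$ through it. This flux
differs from $\M(\Sigma)$ by an integral of $\dv X$ over the region between the
two cycles, and an integral over $\partial N$ of the normal component of $X$.
Both integrands vanish on $\Sigma$. If $\nabla_\nu X=-\nabla\log\varphi$, their
derivatives in the direction $\nu$ are $-1/\varphi$ times the Jacobi operator
and the Robin boundary operator applied to $\varphi$. Strict stability lets us
prescribe both, and Theorem~\ref{main1} follows.

For Theorem~\ref{main2} we keep the difference between mass and flux, which is
a tilt-excess. It gives $BV$ bounds for a sequence of counterexamples stretched
in the normal direction. The limit is the graph of a function that violates the
positivity of the penalized second variation.

\subsection{Organization of the Paper}

Section~\ref{sec:prelim} fixes notation and lists the standard facts we use.
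Section~\ref{sec:tube} sets up a tubular neighborhood and two identities.
Section~\ref{sec:stable} proves the main theorem, and does not depend on later
sections. Section~\ref{sec:index} treats positive index, and
Section~\ref{sec:flat} treats flat neighborhoods.

\section{Preliminaries}\label{sec:prelim}

Throughout, $(N^{n+1},g)$ is a compact smooth Riemannian manifold with
boundary, $N^\circ$ is its interior, and $\mu$ is the outward unit normal of
$\partial N$. The hypersurface $\Sigma^n\subset N$ is smooth, compact,
two-sided with unit normal $\nu$, and properly embedded, so that
$\Sigma\cap\partial N=\partial\Sigma$. It has zero mean curvature and meets
$\partial N$ orthogonally. Thus along $\partial\Sigma$ the vector $\nu$ is
tangent to $\partial N$, and $\mu$ is the outward conormal of $\Sigma$.
Connectedness is not assumed. Integrals without a displayed measure are taken
with respect to Riemannian volume or area.

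\subsection{Relative Currents and Relative Cycles}

We use the conventions of \cite{JZZ}. Let $\mathbb G$ be $\mathbb Z_2$ or
$\mathbb Z$; in the second case $\Sigma$ is assumed oriented. For a compact set
$K\subset N$, put $A=K\cap\partial N$, and let $\mathcal R_m(K;\mathbb G)$ be
the group of rectifiable $m$-currents in $K$. The group
$\mathcal Z_n(K,A;\mathbb G)$ of relative cycles consists of the
$T\in\mathcal R_n(K;\mathbb G)$ with $\operatorname{spt}\partial T\subset A$,
modulo $\mathcal R_n(A;\mathbb G)$. We always take the representative with
$\|T\|(A)=0$, and $\M(T)$ is its mass.

A relative cycle $T$ is homologous to $\cur\Sigma$ in $(K,A)$ if
\begin{equation}\label{homologous}
T-\cur\Sigma=\partial\Omega+R,\qquad
\Omega\in\mathcal R_{n+1}(K;\mathbb G),\quad R\in\mathcal R_n(A;\mathbb G).
\end{equation}
The relative flat norm $\Fr(S)$ is the infimum of $\M(P)+\M(\Omega)$ over the
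decompositions $S=P+\partial\Omega+R$ with $P\in\mathcal R_n(K;\mathbb G)$ and
$\Omega,R$ as above. When $K=N$ we write $\Fr^N$.

\subsection{Functions of Bounded Variation}

We need three standard facts. For the first see \cite[4.2.26 and 4.5]{Federer}
and \cite{Ziemer}, and for the others see \cite[Chapter 3]{AFP}. Only (B1) and
(B2) enter the proof of Theorem~\ref{main1}.

\begin{itemize}
\item[(B1)] A rectifiable $(n+1)$-current in an open set $O\subset N^\circ$ is
given by a multiplicity function $\theta\in L^1(O)$. It takes values in
$\{0,1\}$ if $\mathbb G=\mathbb Z_2$, and in $\mathbb Z$ if
$\mathbb G=\mathbb Z$ and $O$ is oriented. If the boundary of the current has
finite mass in $O$, then $\theta\in BV(O)$ and the mass measure of the boundary
in $O$ is $|D\theta|$.

\item[(B2)] A function $f\in BV(N^\circ)$ has a trace in $L^1(\partial N)$,
again written $f$, which is almost everywhere the limit of the averages of $f$
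over small half-balls. For every smooth vector field $W$,
\[
\int_N f\dv W+\int_{N^\circ}\langle W,Df\rangle
=\int_{\partial N}f\,\langle W,\mu\rangle .
\]

\item[(B3)] Let $p=(n+1)/n$. On a bounded connected Lipschitz domain $O$ of
dimension $n+1$, the space $BV$ embeds continuously in $L^p$ and compactly in
$L^1$. Moreover $\|\theta-b\|_{L^p}\le C|D\theta|(O)$ for every median $b$ of
$\theta$.
\end{itemize}

\subsection{Free-Boundary Variations}

Put $q=|A_\Sigma|^2+\Ric_N(\nu,\nu)$ on $\Sigma$ and
$h=\langle\nabla_\nu\mu,\nu\rangle$ on $\partial\Sigma$. A variation with
velocity $u\nu$ that keeps $\partial\Sigma$ in $\partial N$ has second
variation of area $Q(u,u)$, where
\[
Q(u,v)=\int_\Sigma\bigl(\langle\nabla u,\nabla v\rangle-quv\bigr)
-\int_{\partial\Sigma}huv,\qquad u,v\in H^1(\Sigma);
\]
see \cite[Section 2]{ACS}. This form has eigenvalues
$\lambda_1\le\lambda_2\le\cdots\to\infty$ and an $L^2$-orthonormal basis of
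smooth eigenfunctions $\varphi_i$. The index and the nullity count the negative
and the zero eigenvalues. Strict stability means $\lambda_1>0$. In that case
G{\aa}rding's inequality shows that $Q$ is an inner product on $H^1(\Sigma)$
equivalent to the usual one.

\section{Tubular Neighborhood and Flux Identity}\label{sec:tube}

Extend $\nu$ to a smooth unit vector field $Z$ near $\Sigma$ that is tangent to
$\partial N$. To do so, take charts in which $\Sigma=\{y_{n+1}=0\}$ and, at
boundary points, $N=\{y_1\ge0\}$. Extend the components of $\nu$ independently
of $y_{n+1}$, patch with any partition of unity, and normalize. The flow of $Z$
preserves $\partial N$, so for small $r_0$ it gives a diffeomorphism
\[
F:\Sigma\times(-r_0,r_0)\to U,\qquad F(x,0)=x,\qquad
F\bigl(\partial\Sigma\times(-r_0,r_0)\bigr)=U\cap\partial N,
\]
onto an open neighborhood $U$ of $\Sigma$ in $N$. Define $\pi(F(x,s))=x$ and
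$\tau(F(x,s))=s$. Functions on $\Sigma$ are extended to $U$ by composing with
$\pi$. For $0<r<r_0$ put
\[
K_r=\{|\tau|\le r\},\qquad A_r=K_r\cap\partial N,
\]
and let $\mathcal C_r(\mathbb G)$ be the set of
$T\in\mathcal Z_n(K_r,A_r;\mathbb G)$ homologous to $\cur\Sigma$ in
$(K_r,A_r)$. If $\mathbb G=\mathbb Z$, we orient $U$ by
$d\tau\wedge\pi^*\omega_\Sigma$, where $\omega_\Sigma$ is the volume form of
$\Sigma$.

Let $T\in\mathcal C_r(\mathbb G)$, and take $\Omega$ as in \eqref{homologous}.
In $U\cap N^\circ$ the current $T$ is the boundary of
$\cur{\{\tau<0\}}+\Omega$. By (B1), the multiplicity $\theta$ of the latter is
in $BV$, and $D\theta=-\nu_T\|T\|$ for a unit vector field $\nu_T$. Set
\[
f=\theta-\one_{\{\tau<0\}} .
\]
This function is integer valued and vanishes outside $K_r$. If $f=0$ almost
everywhere, then $T=\cur\Sigma$. Since
$-Df=\nu_T\|T\|-\nu\,\mathcal H^n\llcorner\Sigma$, formula (B2) gives the
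\emph{flux identity}
\begin{equation}\label{flux}
\int\langle W,\nu_T\rangle\,d\|T\|-\int_\Sigma\langle W,\nu\rangle
=\int_U f\dv W-\int_{U\cap\partial N}f\,\langle W,\mu\rangle
\end{equation}
for every smooth vector field $W$ on $U$. We next expand the two integrands on
the right.

\begin{lemma}\label{expansion}
Let $X$ be a smooth unit vector field near $\Sigma$ with $X=\nu$ on $\Sigma$.
Then $Y=\nabla_\nu X$ is tangent to $\Sigma$, and
\begin{align}
\dv X&=\bigl(\dv_\Sigma Y-|Y|^2-q\bigr)\,\tau+O(\tau^2),\label{divexp}\\
\langle X,\mu\rangle&=\bigl(\langle Y,\mu\rangle+h\bigr)\,\tau+O(\tau^2)
\qquad\text{on }\partial N.\label{bdryexp}
\end{align}
\end{lemma}

\begin{proof}
Since $|X|=1$, along $\Sigma$ the endomorphism $\nabla X$ takes values in
$T\Sigma$, and its restriction to $T\Sigma$ is the shape operator. So $Y$ is
tangent to $\Sigma$, and on $\Sigma$ we have $\dv X=0$ and
$\operatorname{tr}(\nabla X\circ\nabla X)=|A_\Sigma|^2$. A vector field $W$
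that is everywhere orthogonal to $X$ satisfies
\begin{equation}\label{perp}
\dv W=\dv_\Sigma W+\langle\nabla_XW,X\rangle=\dv_\Sigma W-\langle W,Y\rangle
\qquad\text{on }\Sigma .
\end{equation}
Commuting two covariant derivatives gives
\[
X(\dv X)=\dv(\nabla_XX)-\operatorname{tr}(\nabla X\circ\nabla X)-\Ric_N(X,X).
\]
By \eqref{perp} with $W=\nabla_XX$, the right side equals
$\dv_\Sigma Y-|Y|^2-q$ on $\Sigma$. This proves \eqref{divexp}. The function
$\langle X,\mu\rangle$ vanishes on $\partial\Sigma$, and its derivative there
in the direction $\nu$ is
$\langle Y,\mu\rangle+\langle\nu,\nabla_\nu\mu\rangle$. This proves
\eqref{bdryexp}.
\end{proof}

\section{Proof of Theorem \ref{main1}}\label{sec:stable}

We first give the full statement, in the notation of Section~\ref{sec:tube}.

\begin{theorem}\label{main1precise}
Let $\Sigma^n$ be a compact, two-sided, properly embedded, strictly stable
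free-boundary minimal hypersurface in a compact smooth Riemannian manifold with
boundary $(N^{n+1},g)$. If $r_0$ is small enough, then for every $0<r<r_0$ and
every $T\in\mathcal Z_n(K_r,A_r;\mathbb Z_2)$ with $[T]=[\Sigma]$ in
$H_n(K_r,A_r;\mathbb Z_2)$,
\[
\M(T)\ge\M(\Sigma),
\]
with equality exactly when $T=\cur\Sigma$ as a relative cycle.
\end{theorem}

\subsection{A Positive Supersolution}

\begin{lemma}\label{super}
If $\Sigma$ is strictly stable, there is a smooth function $\varphi>0$ on
$\Sigma$ with
\[
\Delta_\Sigma\varphi+q\varphi=-1\quad\text{in }\Sigma,\qquad
\partial_\mu\varphi-h\varphi=1\quad\text{on }\partial\Sigma .
\]
\end{lemma}

\begin{proof}
The Riesz representation theorem gives $\varphi\in H^1(\Sigma)$ with
$Q(\varphi,v)=\int_\Sigma v+\int_{\partial\Sigma}v$ for all
$v\in H^1(\Sigma)$. By linear regularity for the Neumann problem
\cite[Chapter 5, Section 7]{Taylor}, $\varphi$ is smooth up to the boundary and
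solves the two equations. The choice $v=\max(-\varphi,0)$ gives $-Q(v,v)\ge0$,
so $v=0$ and $\varphi\ge0$. A zero of $\varphi$ would therefore be a minimum.
But at an interior zero $\Delta_\Sigma\varphi=-1$, and at a boundary zero the
outward derivative equals $1$. Neither can happen at a minimum.
\end{proof}

\subsection{Local Minimizing Property}

\begin{proof}[Proof of Theorem \ref{main1precise}]
Take $\varphi$ from Lemma~\ref{super} and put $Y=-\nabla\log\varphi$. Let $B$
be any smooth extension to $U$ of the tangent field $Y-\nabla_\nu Z$ on
$\Sigma$, and define near $\Sigma$
\[
X=\frac{Z+\tau B}{|Z+\tau B|}.
\]
The denominator is $1+O(\tau^2)$, so $X=\nu$ and $\nabla_\nu X=Y$ on $\Sigma$.
The coefficients in Lemma~\ref{expansion} are
\[
\dv_\Sigma Y-|Y|^2-q=-\frac{\Delta_\Sigma\varphi+q\varphi}{\varphi}
=\frac1\varphi,\qquad
\langle Y,\mu\rangle+h=-\frac{\partial_\mu\varphi-h\varphi}{\varphi}
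=-\frac1\varphi .
\]
Hence, after decreasing $r_0$, there is $c>0$ such that
\begin{equation}\label{signs}
\tau\dv X\ge c\,\tau^2\quad\text{in }U,\qquad
\tau\,\langle X,\mu\rangle\le0\quad\text{on }U\cap\partial N .
\end{equation}

Now let $T\in\mathcal C_r(\mathbb Z_2)$. Since $\theta$ takes only the values
$0$ and $1$, we have $f\ge0$ where $\tau>0$ and $f\le0$ where $\tau<0$. The
same holds for the trace of $f$. Using $|X|=1$, \eqref{flux} and \eqref{signs}
in turn,
\begin{equation}\label{final}
\M(T)-\M(\Sigma)\ \ge\ \int_U f\dv X-\int_{U\cap\partial N}f\,\langle X,\mu\rangle
\ \ge\ c\int_U|\tau|\,|f| .
\end{equation}
The last integral is positive unless $f=0$ almost everywhere, and in that case
$T=\cur\Sigma$.
\end{proof}

\begin{remark}\label{integer}
If $\Sigma$ is oriented, the theorem also holds over $\mathbb Z$. Let
$T\in\mathcal C_r(\mathbb Z)$ with $\M(T)\le\M(\Sigma)$. Reduction modulo $2$
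does not increase the mass measure, so the reduction of $T$ is $\cur\Sigma$ and
$\|T\|=\mathcal H^n\llcorner\Sigma$. Then $f$ is locally constant off $\Sigma$.
It vanishes outside $K_r$, so $f=0$.
\end{remark}

\begin{remark}
The theorem holds for any other tubular parametrization, including that of
\cite{JZZ}, because its thin tubes lie inside ours. The proof is also
quantitative. Over $\mathbb Z_2$ we have $|f|\le1$, so
$\M(\Omega)=\int|f|\le Ct+t^{-1}\int|\tau||f|$ for every $t>0$. Optimizing in
$t$ and using \eqref{final} gives
$\M(T)-\M(\Sigma)\ge c'\Fr(T-\cur\Sigma)^2$ with $c'>0$.
\end{remark}

\section{Proof of Theorem \ref{main2}}\label{sec:index}

In this section $\Sigma$ is oriented and $\mathbb G=\mathbb Z$. We identify $U$
with $\Sigma\times(-r_0,r_0)$ through $F$, so that $Z=\partial_s$. The symbol
$\iint$ denotes integration with respect to the product measure. The Riemannian
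volume is $J\,dx\,ds$, where $J>0$ is smooth and $J(x,0)=1$.

\begin{theorem}\label{main2precise}
Let $\Sigma\subset N$ be a compact, oriented, two-sided, properly embedded
free-boundary minimal hypersurface with index $k>0$ and nullity zero. There are
$r\in(0,r_0)$ and $c>0$ such that the following holds for all small $\rho>0$.
\begin{enumerate}
\item There is a smooth family of graphs
$\gamma_a\in\mathcal C_r(\mathbb Z)$, $a\in\overline B{}^k_\rho$, with boundary
in $\partial N$, such that $\gamma_0=\cur\Sigma$ and
$\M(\gamma_a)\le\M(\Sigma)-c|a|^2$.
\item If $\Phi:\overline B{}^k_\rho\to\mathcal C_r(\mathbb Z)$ is
$\Fr$-continuous and agrees with $\gamma$ on $\partial B^k_\rho$, then
$\sup_a\M(\Phi(a))\ge\M(\Sigma)$. The inequality is strict if $\Phi$ omits the
value $\cur\Sigma$.
\end{enumerate}
\end{theorem}

\subsection{The Unstable \texorpdfstring{$k$}{k}-Parameter Family}

The definitions here follow \cite{White,JZZ}. Let $\gamma_a$ be the graph
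$\{s=\sum_{i\le k}a_i\varphi_i(x)\}$, oriented by $\pi$. For any given $r$ it
belongs to $\mathcal C_r(\mathbb Z)$ when $a$ is small. Its area is a smooth
function of $a$, with zero gradient and Hessian
$\operatorname{diag}(\lambda_1,\dots,\lambda_k)$ at $a=0$. This proves part~1.

Fix $\chi\in C_c^\infty(-r_0,r_0)$ equal to $1$ on $[-r_0/2,r_0/2]$. For a
relative cycle $T$ in $(N,\partial N)$ define $\sigma(T)\in\mathbb R^k$ by
\[
\sigma_i(T)=T(\eta_i),\qquad
\eta_i=\chi(\tau)\,\tau\,\pi^*(\varphi_i\omega_\Sigma).
\]
The pullback of $\eta_i$ to $\partial N$ is zero, because $\pi$ maps
$U\cap\partial N$ into the $(n-1)$-manifold $\partial\Sigma$. Thus
$(P+\partial\Omega+R)(\eta_i)=P(\eta_i)+\Omega(d\eta_i)$ whenever $R$ is
rectifiable and supported in $\partial N$. It follows that $\sigma$ is
Lipschitz for $\Fr$ and for $\Fr^N$, and that
\begin{equation}\label{sigma}
\sigma_i(T)=\iint\varphi_if\qquad
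\text{for }T\in\mathcal C_r(\mathbb Z),\ r<r_0/2 .
\end{equation}
In particular $\sigma(\gamma_a)=a$.

\subsection{Local Minimality of the Modified Mass}

Put $\Lambda=|\lambda_1|$ and $\M^*(T)=\M(T)+\Lambda|\sigma(T)|^2$. Since
$\lambda_{k+1}>0$, expansion in eigenfunctions shows that
\begin{equation}\label{positive}
Q(u,u)+2\Lambda\sum_{i\le k}\Bigl(\int_\Sigma u\varphi_i\Bigr)^2>0
\qquad\text{for }0\ne u\in H^1(\Sigma).
\end{equation}
We now apply Lemma~\ref{expansion} to $Z$ itself. Write $Y=\nabla_\nu Z$ and
$V=\dv_\Sigma Y-|Y|^2-q$. As $Z$ is tangent to $\partial N$, \eqref{bdryexp}
gives $\langle Y,\mu\rangle=-h$. Integrating $\dv_\Sigma(u^2Y)$ therefore
yields
\begin{equation}\label{square}
Q(u,u)=\int_\Sigma\bigl(|\nabla u+uY|^2+Vu^2\bigr),\qquad u\in H^1(\Sigma).
\end{equation}

\begin{lemma}\label{modified}
If $r$ is small, then $\M^*(T)>\M(\Sigma)$ for every
$T\in\mathcal C_r(\mathbb Z)$ other than $\cur\Sigma$.
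\end{lemma}

\begin{proof}
Otherwise there are $r_j\to0$ and $T_j\in\mathcal C_{r_j}(\mathbb Z)$ with
$T_j\ne\cur\Sigma$ and $\M^*(T_j)\le\M(\Sigma)$. We drop the index $j$ and pass
to subsequences freely. Constants do not depend on $j$. Define
$\varepsilon>0$ and the tilt-excess $\mathcal E$ by
\[
\varepsilon^2=\iint|s||f|,\qquad
\mathcal E=\int\bigl(1-\langle Z,\nu_T\rangle\bigr)\,d\|T\|
=\frac12\int|\nu_T-Z|^2\,d\|T\| .
\]
Every field inserted in \eqref{flux} below is tangent to $\partial N$, so there
is no boundary term.

\medskip\noindent\textbf{Step 1. Tilt and height bounds.}
By \eqref{flux} with $W=Z$, we have
$\mathcal E=\M(T)-\M(\Sigma)-\int f\dv Z$. Hence \eqref{divexp} gives
\begin{equation}\label{energy}
\mathcal E+\Lambda|\sigma(T)|^2+\iint Vsf\le Cr\varepsilon^2 ,
\end{equation}
and so $\mathcal E\le C\varepsilon^2$. The choice $W=\tau^2Z$ gives
$\int\tau^2\,d\|T\|\le r^2\mathcal E+\int f\dv(\tau^2Z)\le C\varepsilon^2$.
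Together with $\M(T)\le\M(\Sigma)$, these bounds say that
\begin{equation}\label{bounds}
\int\Bigl(1+\frac{|\tau|}{\varepsilon}
+\frac{|\nu_T-Z|}{\varepsilon}\Bigr)^2d\|T\|\le C .
\end{equation}
Since $f$ has compact support in $s$ and $Df=D\theta$ off $\{s=0\}$,
integration by parts gives
\begin{equation}\label{volume}
\iint|f|=-\int s\,d(\partial_s|f|)\le C\int|\tau|\,d\|T\|\le C\varepsilon .
\end{equation}
In particular $\varepsilon^2\le r\iint|f|\le Cr\varepsilon$, so
$\varepsilon\to0$.

\medskip\noindent\textbf{Step 2. The stretched regions converge to a subgraph.}
In product coordinates, the distributional derivative of $\theta$ along a
vector field $\xi$ is $-J^{-1}\langle\xi,\nu_T\rangle\|T\|$. If $\xi$ is a unit
vector tangent to a slice $\Sigma\times\{s\}$, then
$\langle\xi,Z\rangle=O(s)$. Therefore
\begin{equation}\label{partials}
\partial_s\theta=-J^{-1}\langle Z,\nu_T\rangle\|T\|,\qquad
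|D_x\theta|\le C\bigl(|\nu_T-Z|+|\tau|\bigr)\|T\| .
\end{equation}
Extend $f$ by zero, and define on $\Sigma\times\mathbb R$
\[
\tilde f(x,t)=f(x,\varepsilon t),\qquad
\tilde\theta=\tilde f+\one_{\{t<0\}},\qquad w=(1+|t|)\tilde f .
\]
Then $\iint|t||\tilde f|=1$, and $\iint|\tilde f|\le C$ by \eqref{volume}. The
measures $\partial_t\tilde\theta$ and $D_x\tilde\theta$ are the images of
$\partial_s\theta$ and $\varepsilon^{-1}D_x\theta$ under $t=s/\varepsilon$. So
\eqref{bounds} and \eqref{partials} give
$\int(1+|t|)\,d|D\tilde\theta|\le C$. Hence $w$ is bounded in
$BV(\Sigma\times\mathbb R)$.

Applying (B3) on the slabs $\Sigma\times(i,i+1)$ and summing, we see that $w$
is bounded in $L^{(n+1)/n}$. Because $\tilde f$ is integer valued,
$|w|\ge|t|$ wherever $w\ne0$. Thus for every $L>0$,
\[
\iint_{\{|t|>L\}}|w|\le L^{-1/n}\iint|w|^{(n+1)/n}\le CL^{-1/n}.
\]
By this and the compactness in (B3), $w$ converges in
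$L^1(\Sigma\times\mathbb R)$ to $(1+|t|)f_\infty$, where $f_\infty$ is integer
valued and $\iint|t||f_\infty|=1$.

By \eqref{partials}, the positive part of $\partial_t\tilde\theta$ has mass at
most $C\mathcal E\to0$. So for almost every $x$, the integer-valued function
$f_\infty(x,\cdot)+\one_{\{t<0\}}$ is nonincreasing. As $f_\infty(x,\cdot)$ is
integrable, this function equals $\one_{\{t<u(x)\}}$ for a real number $u(x)$.
Then
\[
\int f_\infty\,dt=u,\qquad
\int tf_\infty\,dt=\int|t||f_\infty|\,dt=\frac{u^2}2 .
\]
Consequently $\int_\Sigma u^2=2$, and every smooth function $\psi$ on $U$
satisfies
\begin{equation}\label{limits}
\frac1\varepsilon\iint\psi f\to\int_\Sigma\psi u,\qquad
\frac1{\varepsilon^2}\iint\psi sf\to\frac12\int_\Sigma\psi u^2 .
\end{equation}

\medskip\noindent\textbf{Step 3. The limit contradicts \eqref{positive}.}
Let $\ell=\lim2\mathcal E/\varepsilon^2$. Multiply \eqref{energy} by
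$2/\varepsilon^2$ and use \eqref{sigma} and \eqref{limits} to obtain
\begin{equation}\label{limitenergy}
\ell+2\Lambda\sum_{i\le k}\Bigl(\int_\Sigma u\varphi_i\Bigr)^2
+\int_\Sigma Vu^2\le0 .
\end{equation}
Let $W$ be a smooth tangent field on $\Sigma$ supported away from
$\partial\Sigma$. Extend it with compact support in $U\cap N^\circ$ and
subtract its $Z$-component, so that $W\perp Z$. By \eqref{flux} and the
Cauchy--Schwarz inequality,
\[
\Bigl(\int_U f\dv W\Bigr)^2
=\Bigl(\int\langle W,\nu_T-Z\rangle\,d\|T\|\Bigr)^2
\le2\mathcal E\int|W|^2\,d\|T\| .
\]
Applying \eqref{flux} to $|W|^2Z$, and using \eqref{volume} and
$\mathcal E\to0$, we find $\int|W|^2\,d\|T\|\to\int_\Sigma|W|^2$. Divide the
last display by $\varepsilon^2$. In the limit, \eqref{limits} and \eqref{perp}
give
\[
\Bigl(\int_\Sigma u\,\bigl(\dv_\Sigma W-\langle W,Y\rangle\bigr)\Bigr)^2
\le\ell\int_\Sigma|W|^2 .
\]
So the distribution $\nabla u+uY$ lies in $L^2$, with squared norm at most
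$\ell$. Hence $0\ne u\in H^1(\Sigma)$, and \eqref{square} and
\eqref{limitenergy} contradict \eqref{positive}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2precise}]
Fix $r<r_0/2$ as in Lemma~\ref{modified}. Part~1 was proved above. In part~2,
the continuous map $\sigma\circ\Phi$ is the identity on $\partial B^k_\rho$, so
by Brouwer's theorem it vanishes at some point $a_0$. Then
$\M(\Phi(a_0))=\M^*(\Phi(a_0))\ge\M(\Sigma)$, with equality only if
$\Phi(a_0)=\cur\Sigma$.
\end{proof}

\section{Flat-Neighborhood Local Minimality}\label{sec:flat}

We treat two cases together.
\begin{itemize}
\item[(a)] $\Sigma$ is strictly stable, $\M^*=\M$, and $\mathbb G=\mathbb Z_2$
(or $\mathbb Z$, if $\Sigma$ is oriented).
\item[(b)] $\Sigma$ and $\M^*$ are as in Section~\ref{sec:index}, and
$\mathbb G=\mathbb Z$.
\end{itemize}

\begin{proposition}\label{flat}
In either case there is $\delta>0$ with the following property. If
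$T\in\mathcal Z_n(N,\partial N;\mathbb G)$ is homologous to $\cur\Sigma$ in
$(N,\partial N)$, $\Fr^N(T-\cur\Sigma)<\delta$ and $T\ne\cur\Sigma$, then
$\M^*(T)>\M(\Sigma)$.
\end{proposition}

\begin{proof}
By Theorem~\ref{main1precise}, Remark~\ref{integer} or Lemma~\ref{modified}, we
can fix $r$ such that $\cur\Sigma$ is the unique minimizer of $\M^*$ in
$\mathcal C_r(\mathbb G)$. Suppose that $\M^*(T)\le\M(\Sigma)$. It suffices to
show that $T\in\mathcal C_r(\mathbb G)$ when $\delta$ is small. Constants below
are independent of $T$ and of $\delta\le1$.

\medskip\noindent\textbf{Step 1. A small filling.}
We use the relative isoperimetric inequality in the following form. From any
$\Omega\in\mathcal R_{n+1}(N;\mathbb G)$ one can subtract multiples of the
components of $N$ to obtain $\Omega'$ with
\begin{equation}\label{iso}
\M(\Omega')^{n/(n+1)}\le C\,\|\partial\Omega\|(N^\circ),
\end{equation}
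and one can take $\Omega'=\Omega$ if $\M(\Omega)$ is small. Indeed, on each
component let $b$ be an integer median of the multiplicity $\theta$, and
combine $|\theta-b|\le|\theta-b|^{(n+1)/n}$ with (B1) and (B3). If $\M(\Omega)$
is small, then $b=0$. If $\mathbb G=\mathbb Z$ and the component is not
orientable, work on its orientation cover, where $\theta$ is odd and $0$ is a
median.

By hypothesis
$T-\cur\Sigma=\partial\Omega_0+R_0=P+\partial\Omega_1+R_1$, where $R_0,R_1$ are
supported in $\partial N$ and $\M(P)+\M(\Omega_1)<\delta$. In $N^\circ$ the
boundary of $\Omega_0-\Omega_1$ is $P$. So
$\Omega=\Omega_1+(\Omega_0-\Omega_1)'$ satisfies
\[
T-\cur\Sigma=\partial\Omega+R,\qquad R\in\mathcal R_n(\partial N;\mathbb G),
\qquad\M(\Omega)\le C\delta .
\]

\medskip\noindent\textbf{Step 2. The filling lies in the tube.}
For $0<t\le r$ let $m(t)=\|\Omega\|(N\setminus K_t)$. By slicing
\cite[4.2.1, 4.2.26]{Federer}, for almost every $t$ the current
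$S_t=\partial(\Omega\llcorner K_t)-(\partial\Omega)\llcorner K_t$ is
rectifiable and $\M(S_t)\le-Cm'(t)$. The cycle
\[
T_t=T\llcorner K_t+S_t=\cur\Sigma+\partial(\Omega\llcorner K_t)+R\llcorner K_t
\]
belongs to $\mathcal C_r(\mathbb G)$, so $\M^*(T)\le\M(\Sigma)\le\M^*(T_t)$.
Also $\Fr^N(T-T_t)\le m(t)$. In case (b), $\sigma$ is Lipschitz and vanishes at
$\cur\Sigma$, so the penalty terms of $T$ and $T_t$ differ by at most $Cm(t)$.
In both cases, therefore,
\[
\|T\|(N\setminus K_t)\le\M(S_t)+Cm(t).
\]
In $N^\circ$ the boundary of $\Omega\llcorner(N\setminus K_t)$ is
$T\llcorner(N\setminus K_t)-S_t$. Hence \eqref{iso} gives
\[
m(t)^{n/(n+1)}\le C\bigl(m(t)-m'(t)\bigr).
\]
Since $m\le C\delta$, the term $Cm(t)$ can be absorbed on the left when
$\delta$ is small. If $m(r)>0$, the nonincreasing function $m^{1/(n+1)}$ then
has derivative at most $-c<0$ almost everywhere in $(0,r)$. This forces
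$(cr)^{n+1}\le\M(\Omega)\le C\delta$, which is false for small $\delta$.

Thus $\Omega$ is supported in $K_r$, and $T=R$ outside $K_r$. As $R$ is
supported in $\partial N$ and $\|T\|(\partial N)=0$, both vanish outside $K_r$.
Hence $T\in\mathcal C_r(\mathbb G)$.
\end{proof}

\begin{corollary}\label{flatminmax}
Part 2 of Theorem~\ref{main2precise} holds for every $\Fr^N$-continuous map
$\Phi:\overline B{}^k_\rho\to\mathcal Z_n(N,\partial N;\mathbb Z)$ that agrees
with $\gamma$ on $\partial B^k_\rho$ and whose values are homologous to
$\cur\Sigma$ and at $\Fr^N$-distance less than $\delta$ from it.
\end{corollary}

\begin{proof}
As before, $\sigma(\Phi(a_0))=0$ for some $a_0$. Apply Proposition~\ref{flat}
to $\Phi(a_0)$.
\end{proof}

\begin{thebibliography}{FHLS22}

\bibitem[ACS18]{ACS} L. Ambrozio, A. Carlotto and B. Sharp,
\emph{Compactness analysis for free boundary minimal hypersurfaces},
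Calc. Var. Partial Differential Equations 57 (2018); arXiv:1705.06255.

\bibitem[AFP00]{AFP} L. Ambrosio, N. Fusco and D. Pallara,
\emph{Functions of Bounded Variation and Free Discontinuity Problems},
Oxford University Press, 2000.

\bibitem[Cui26]{Cui} H. Cui,
\emph{Laplacian algebras and subcalibrations for minimal hypercones},
arXiv:2609.17217.

\bibitem[DM14]{DM} G. De Philippis and F. Maggi,
\emph{Sharp stability inequalities for the Plateau problem},
J. Differential Geom. 96 (2014), 399--456.

\bibitem[DP09]{DP} G. De Philippis and E. Paolini,
\emph{A short proof of the minimality of Simons cone},
Rend. Semin. Mat. Univ. Padova 121 (2009), 233--241.

\bibitem[Fed69]{Federer} H. Federer,
\emph{Geometric Measure Theory}, Springer, 1969.

\bibitem[FTW26]{FTW} B. Firester, R. Tsiamis and Y. Wang,
\emph{Area-minimizing capillary cones}, arXiv:2601.18794.

\bibitem[FHLS22]{FHLS} J. Fischer, S. Hensel, T. Laux and T. M. Simon,
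\emph{Local minimizers of the interface length functional based on a concept of
local paired calibrations}, arXiv:2212.11840.

\bibitem[FCS80]{FCS} D. Fischer-Colbrie and R. Schoen,
\emph{The structure of complete stable minimal surfaces in 3-manifolds of
non-negative scalar curvature}, Comm. Pure Appl. Math. 33 (1980), 199--211.

\bibitem[GM05]{GM} Y. Grabovsky and T. Mengesha,
\emph{Direct approach to the problem of strong local minima in calculus of
variations}, arXiv:math/0509702.

\bibitem[IM17]{IM} D. Inauen and A. Marchese,
\emph{Quantitative minimality of strictly stable extremal submanifolds in a
flat neighbourhood}, arXiv:1709.02652.

\bibitem[JZZ26]{JZZ} X. Jiao, Q. Zhao and H. Zhu,
\emph{Local variational properties of non-degenerate free boundary minimal
hypersurfaces}, arXiv:2605.25585.

\bibitem[Mag12]{Maggi} F. Maggi,
\emph{Sets of Finite Perimeter and Geometric Variational Problems},
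Cambridge University Press, 2012.

\bibitem[MR10]{MR} F. Morgan and A. Ros,
\emph{Stable constant-mean-curvature hypersurfaces are area minimizing in small
$L^1$ neighborhoods}, Interfaces Free Bound. 12 (2010), 151--155.

\bibitem[Niu26]{Niu} G. Niu,
\emph{Strict stability and strict minimality of regular area-minimizing
hypercones: a quantitative characterization}, arXiv:2608.27398.

\bibitem[Tay11]{Taylor} M. E. Taylor,
\emph{Partial Differential Equations I: Basic Theory}, 2nd ed., Springer, 2011.

\bibitem[Wan20]{Wang} Z. Wang,
\emph{Existence of infinitely many free boundary minimal hypersurfaces},
arXiv:2001.04674.

\bibitem[Whi94]{White} B. White,
\emph{A strong minimax property of nondegenerate minimal submanifolds},
J. Reine Angew. Math. 457 (1994), 203--218.

\bibitem[Zie62]{Ziemer} W. P. Ziemer,
\emph{Integral currents mod 2}, Trans. Amer. Math. Soc. 105 (1962), 496--524.

\end{thebibliography}

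\end{document}
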